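\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{Nori strings of rational curves and the discrete disk property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a covering of a 1-convex surface satisfies the discrete disk property if and only if it contains no infinite Nori string of rational curves, and that it is then $p_5$-convex. Such a string is an obstruction in every complex manifold, but in each dimension $n\geq 3$ it is not the only one.
\end{abstract}

\section{Introduction}

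The Shafarevich Conjecture predicted that universal coverings of projective manifolds are holomorphically convex. The classical obstruction to holomorphic convexity is an infinite Nori string. A recent preprint \cite{OA} disproves the conjecture by producing such a string, made of rational curves, in the universal covering of a projective surface. It is natural to ask which weaker convexity properties survive in the presence of a string.

For coverings of 1-convex surfaces this question was studied by Col\c toiu and Joi\c ta. Such a covering is always an increasing union of strongly pseudoconvex domains \cite{Co}, so the continuous disk property holds. The discrete disk property is more delicate. By \cite{CJ1} it holds when there is no infinite Nori string of rational curves. By \cite{CJ2} it fails for the universal covering of one particular surface, whose exceptional set is a cycle of two rational $(-3)$-curves. The disks in \cite{CJ2} are given by explicit polynomials adapted to that surface. A related result of the same authors \cite{CJ3} is that an irreducible surface germ whose exceptional curves are all rational is the image of a holomorphic germ defined on $(\C^2,0)$.

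Our goal is to replace the example of \cite{CJ2} by a complete answer. We show that {\it every} infinite Nori string of rational curves, in {\it any} complex manifold, destroys the discrete disk property (Theorem \ref{obstr}). Conversely, suppose that a 1-convex manifold has a one-dimensional exceptional set. Then a covering without such strings is even $p_5$-convex in the sense of \cite{DG}, which strengthens \cite{CJ1}. The three conditions are therefore equivalent for all coverings of all 1-convex surfaces (Theorem \ref{main}). Combining Theorem \ref{obstr} with \cite{OA}, we also get a {\it projective} surface whose universal covering does not satisfy the discrete disk property.

One would like the same criterion for 1-convex manifolds of any dimension. We prove that it is false in every dimension $n\geq 3$. The discrete disk property can even fail for the universal covering of a 1-convex manifold that contains no rational curve at all (Theorem \ref{higher}).

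\section{Preliminaries}

We write $\Delta_R=\{\zeta\in\C:|\zeta|<R\}$, $\Delta=\Delta_1$, $S^1=\partial\Delta$ and $\Sigma_R=\{1\leq|\zeta|\leq R\}$. A map on $\overline\Delta_R$ is called holomorphic if it extends holomorphically to a neighborhood. Coverings are unbranched and connected.

\begin{df}[\cite{CJ1}]
A complex manifold $M$ has the discrete disk property if the following holds for every $\e>0$ and every sequence of holomorphic maps $g_k:\Delta_{1+\e}\to M$. If $\bigcup_k g_k(\Delta_{1+\e}\setminus\Delta)\Subset M$ and $g_k$ converges uniformly on $S^1$, then $\bigcup_k g_k(\overline\Delta)\Subset M$.
\end{df}

\begin{df}[\cite{DG}]
$M$ is $p_5$-convex if for every compact $K\subset M$ there is a compact set containing the images of all continuous maps $g:\overline\Delta\to M$ which are holomorphic on $\Delta$ and satisfy $g(S^1)\subset K$.
\end{df}

Holomorphic convexity implies $p_5$-convexity, which implies the discrete disk property.

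We call a sequence of holomorphic maps $g_k:\overline\Delta_2\to M$ {\it escaping at} $x\in M$ if $g_k\to x$ uniformly on $\Sigma_2$ and $g_k(0)$ leaves every compact set. Such a sequence violates the discrete disk property. It also lifts to an escaping sequence in any covering of $M$. Indeed, for large $k$ the connected set $g_k(\Sigma_2)$ lies in an evenly covered ball around $x$, and we lift it to a fixed sheet.

\begin{df}
An infinite Nori string in $M$ is a connected non-compact closed analytic curve all of whose irreducible components are compact. It is a string of rational curves if the normalization of each component is $\p^1$.
\end{df}

A 1-convex manifold $X$ is a proper modification of a Stein space at finitely many points. Its exceptional set $A$ is the union of its compact irreducible analytic subsets of positive dimension. A non-compact manifold is 1-convex if it has a continuous exhaustion function which is strongly plurisubharmonic outside a compact set \cite{Na}. We will use the following result of Col\c toiu \cite{Co}, in the form stated in \cite[Proposition 1]{CJ1}.

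\begin{teo}\label{colt}
Let $X$ be a 1-convex manifold with exceptional set $A$ and let $p:\tilde X\to X$ be a covering. There is a plurisubharmonic function $\tilde\varphi:\tilde X\to[-\infty,\infty)$ whose restriction to $\tilde X\setminus p^{-1}(U)$ is an exhaustion for every open neighborhood $U$ of $A$.
\end{teo}

A Stein submanifold of a complex manifold has a Stein neighborhood which retracts holomorphically onto it \cite{Si}, \cite{DG}. Analytic sets are triangulable, hence they are absolute neighborhood retracts. The next lemma is standard.

\begin{lem}\label{spray}
Let $g:\overline\Delta_R\to M$ be holomorphic and let $n=\dim M$.

a) There are a ball $\B\subset\C^n$ centered at $0$, a disk $D\supset\overline\Delta_R$ and a holomorphic map $G:\B\times D\to M$ such that $G(0,\cdot)=g$ and each $G(\cdot,w)$ is biholomorphic onto an open set.

b) Let $\pi:M\to\C^l$ be a holomorphic submersion with $\pi\circ g\equiv t_0$. For $t$ near $t_0$ there are holomorphic maps $g_t:\overline\Delta_R\to\pi^{-1}(t)$ which converge uniformly to $g$ as $t\to t_0$.
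\end{lem}

\begin{proof}
The graph of $g$ over a slightly larger disk $D'$ has a Stein neighborhood $U\subset D'\times M$. Since $g^*TM$ is trivial, Cartan's Theorem B gives $n$ holomorphic vector fields on $U$, tangent to the factor $M$, which form a frame of $TM$ along the graph. Composing their flows for small times and shrinking $D'$, we obtain $G$. For b), Theorem B gives vector fields on $U$, tangent to $M$, which lift the coordinate fields of $\C^l$. We move the graph by their flows.
\end{proof}

\section{The Results}

\begin{teo}\label{obstr}
Let $M$ be a complex manifold which contains an infinite Nori string $L$ of rational curves. At each $x\in L$ there is an escaping sequence $\{g_k\}$ with $g_k(0)\in L$. In particular $M$ does not satisfy the discrete disk property.
\end{teo}

\begin{teo}\label{main}
Let $X$ be a 1-convex surface or, more generally, a 1-convex manifold whose exceptional set has dimension at most one. For a covering $p:\tilde X\to X$ the following are equivalent:

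i) $\tilde X$ is $p_5$-convex;

ii) $\tilde X$ satisfies the discrete disk property;

iii) $\tilde X$ contains no infinite Nori string of rational curves.
\end{teo}

\begin{teo}\label{higher}
a) For every $n\geq3$ there is a 1-convex manifold of dimension $n$ whose universal covering contains no infinite Nori string of rational curves and does not satisfy the discrete disk property.

b) There is a 1-convex manifold which contains no rational curve and whose universal covering does not satisfy the discrete disk property.
\end{teo}

For $n=3$ the exceptional set in a) has dimension two. Thus the dimension bound in Theorem \ref{main} is optimal.

Let $X$ be as in Theorem \ref{main} and let $A_0$ be the union of its finitely many rational curves. Maps from $\p^1$ lift to coverings, so the rational curves of $\tilde X$ are exactly the irreducible components of $p^{-1}(A_0)$. Hence iii) says that all connected components of $p^{-1}(A_0)$ are compact. This gives a topological test.

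\begin{cor}
The universal covering of a 1-convex surface $X$ satisfies the discrete disk property if and only if $\pi_1(C)\to\pi_1(X)$ has finite image for every connected component $C$ of $A_0$.
\end{cor}

For example, the property fails for a tubular neighborhood of any exceptional cycle of rational curves, whatever its length and its self-intersection numbers. This contains the main theorem of \cite{CJ2}.

Theorem 1.1 of the preprint \cite{OA} provides a smooth connected projective surface $Y$ and a connected nodal curve $Z_0\subset Y$, with smooth rational components, such that $\pi_1(Z_0)\to\pi_1(Y)$ has infinite image. A connected component of the preimage of $Z_0$ in the universal covering is then an infinite Nori string of rational curves. Theorem \ref{obstr} gives the following consequence, which is the only statement of this paper that depends on \cite{OA}.

\begin{cor}
There is a smooth projective surface whose universal covering does not satisfy the discrete disk property.
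\end{cor}

Let us explain the ideas before giving the proofs. For Theorem \ref{obstr} we attach the curves of the string to a disk one at a time. Smoothing the resulting node is obstructed in general. The obstruction disappears if the disk is first replaced by a ramified cover, whose degree depends only on the curve being attached. The substitution $\zeta\mapsto\zeta^N$ in a family of disks is familiar from the theory of Poletsky disks \cite{Ro}, \cite{DF}, and killing $H^1$ by a twist is familiar from the smoothing of combs \cite[II.7]{Ko}. Here we must also keep an annulus of fixed modulus close to one point.

For Theorem \ref{main} we retract a disk onto the exceptional curve. A degree argument then shows that it cannot cross a non-rational component. For Theorem \ref{higher} we use families in which strings of rational curves occur for a dense set of parameters. Disks persist under small deformations while rational curves need not, and Baire's theorem produces the examples.

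\subsection*{Proof of Theorem \ref{obstr}}

\step{1} We attach one rational curve to a disk.

\begin{lem}\label{glue}
For every holomorphic map $f:\p^1\to M$ there is an integer $N\geq1$ with the following property. Let $R>1$ and let $g:\overline\Delta_{R^N}\to M$ be holomorphic with $g(0)=f(\infty)$. Then for small $\e>0$ there are holomorphic maps $h_\e:\overline\Delta_R\to M$ such that $h_\e(0)=f(0)$ and $h_\e(w)\to g(w^N)$ uniformly on $\Sigma_R$ as $\e\to0$.
\end{lem}

\begin{proof}
Choose $m\geq0$ such that
\begin{equation}\label{van}
H^1\big(\p^1,f^*TM\otimes{\cal O}(m[\infty]-[0])\big)=0,
\end{equation}
and put $N=m+1$. Let $G:\B\times D\to M$ be given by Lemma \ref{spray} for $g$. Then $\psi=G(\cdot,0)$ parametrizes a neighborhood of $f(\infty)$.

Precomposing $f$ with a dilation changes neither (\ref{van}) nor $f(0)$ and $f(\infty)$. So we may assume that $u=\psi^{-1}\circ f$ is defined on $\{|\zeta|>\frac12\}\cup\{\infty\}$ and takes its values in $\frac12\B$. Note that $u(\infty)=0$. Let $F(v,\zeta)$ be given by Lemma \ref{spray} for $f|_{\overline\Delta_2}$, and put $\Omega=\{1<|\zeta|<2\}$.

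We use three Banach spaces of holomorphic maps with values in $\C^n$:
\begin{itemize}
\item $E_0$ consists of the bounded maps $\alpha$ on $\Delta_2$ with $\alpha(0)=0$;
\item $E_\infty$ consists of the maps $\beta$ on $\{|\zeta|>1\}$ with $\|\beta\|=\sup|\zeta|^{-m}|\beta(\zeta)|<\infty$;
\item $E$ consists of the bounded maps on $\Omega$.
\end{itemize}
The formula
$$\Phi(\alpha,\beta,\lambda)(\zeta)=\psi^{-1}\big(F(\alpha(\zeta),\zeta)\big)-\psi^{-1}\big(G(u(\zeta)+\beta(\zeta),\lambda\zeta^N)\big)$$
defines a holomorphic map from a neighborhood of $0$ in $E_0\times E_\infty\times\C$ to $E$, and $\Phi(0)=0$. Its partial derivative at $0$ with respect to $(\alpha,\beta)$ is
$$\Lambda(\alpha,\beta)=T\alpha-\beta,\qquad T(\zeta)=\partial_v(\psi^{-1}\circ F)(0,\zeta).$$
Here $T$ is the transition matrix of $f^*TM$ between the frame $\partial_vF(0,\zeta)$ on $\Delta_2$ and the frame $d\psi(u(\zeta))$ on $\{|\zeta|>1\}\cup\{\infty\}$. Both $T$ and $T^{-1}$ are bounded on $\Omega$.

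By (\ref{van}), every $\gamma\in E$ can be written as $T\alpha-\beta$, where $\alpha$ is holomorphic on $\Delta_2$ and vanishes at $0$, and $\beta$ is holomorphic on $\{|\zeta|>1\}$ with a pole of order at most $m$ at $\infty$. The identity $\gamma=T\alpha-\beta$ shows that $\alpha$ is bounded near $|\zeta|=2$ and that $\beta$ is bounded near $|\zeta|=1$. Hence $\Lambda$ is onto. Its kernel is the space of global sections of the bundle in (\ref{van}), so it is finite dimensional. By the implicit function theorem, for small $\lambda$ there are $\alpha_\lambda$ and $\beta_\lambda$ with
$$\Phi(\alpha_\lambda,\beta_\lambda,\lambda)=0,\qquad\|\alpha_\lambda\|+\|\beta_\lambda\|\leq C|\lambda|.$$

Fix $R_1>R$ with $\overline\Delta_{R_1^N}\subset D$ and take $\lambda=\e^N$. For $1<|\zeta|<R_1/\e$ we have
$$|\beta_\lambda(\zeta)|\leq C\e^N(R_1/\e)^m=CR_1^m\e.$$
Therefore, for small $\e$, the two formulas
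$$H(\zeta)=\begin{cases}F(\alpha_\lambda(\zeta),\zeta),&|\zeta|<2,\\ G\big(u(\zeta)+\beta_\lambda(\zeta),(\e\zeta)^N\big),&1<|\zeta|<R_1/\e\end{cases}$$
make sense, and they agree on $\Omega$. Put $h_\e(w)=H(w/\e)$. Then $h_\e(0)=f(0)$. On $\Sigma_R$ both $u(w/\e)$ and $\beta_\lambda(w/\e)$ tend uniformly to $0$, so $h_\e(w)\to G(0,w^N)=g(w^N)$.
\end{proof}

\step{2} We move along the string.

Call $y\in M$ {\it accessible} if, for every open neighborhood $V$ of $x$ and every $R>1$, there is a holomorphic map $g:\overline\Delta_R\to M$ with $g(0)=y$ and $g(\Sigma_R)\subset V$. A constant map shows that $x$ is accessible.

Suppose that $y$ is accessible and that $y'\neq y$ lies on a rational curve through $y$. Parametrize this curve by $f:\p^1\to M$ with $f(\infty)=y$ and $f(0)=y'$, and let $N$ be given by Lemma \ref{glue}. Given $V$ and $R$, choose $g:\overline\Delta_{R^N}\to M$ with $g(0)=y$ and $g(\Sigma_{R^N})\subset V$. For small $\e$ we have $h_\e(0)=y'$ and $h_\e(\Sigma_R)\subset V$. Thus $y'$ is accessible.

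Any point of $L$ is joined to $x$ by a finite chain of components, so all points of $L$ are accessible. Since $L$ is closed and non-compact, it contains a sequence $\{y_k\}$ leaving every compact subset of $M$. Taking $R=2$, $y=y_k$ and neighborhoods $V_k$ shrinking to $x$, we obtain the required sequence. \qed

\subsection*{Proof of Theorem \ref{main}}

The implication i)$\Rightarrow$ii) is trivial, and ii)$\Rightarrow$iii) follows from Theorem \ref{obstr}. We assume iii) and prove i). If the exceptional set $A$ is empty, Theorem \ref{colt} and the maximum principle suffice. So let $A$ be a curve, and put $\tilde A=p^{-1}(A)$ and $\tilde A_0=p^{-1}(A_0)$.

\step{1} We prove a topological lemma on curves.

\begin{lem}\label{deg}
Let $Y$ be a reduced complex space of pure dimension one and let $Q\subset Y$ be compact. There is a compact set $Q_1\supset Q$ with the following property. Let $h:\overline\Delta\to Y$ be continuous with $h(S^1)\subset Q$, and let $y\in h(\overline\Delta)\setminus Q_1$ be a regular point of $Y$. If $h$ is holomorphic on the preimage of some neighborhood of $y$, then $y$ lies on a compact rational component of $Y$.
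\end{lem}

\begin{proof}
Only finitely many irreducible components $C$ of $Y$ meet $Q$. If such a $C$ is compact, put $Q_C=C$. Otherwise its normalization $\nu:C^\nu\to C$ is an open Riemann surface. The union of $\nu^{-1}(Q)$ with the relatively compact components of $C^\nu\setminus\nu^{-1}(Q)$ is then compact, and we let $Q_C$ be its image. Put $Q_1=\bigcup Q_C$.

Let $U\subset Y_{\rm reg}\setminus Q$ be any connected open neighborhood of $y$. The set $h^{-1}(U)$ is open in $\Delta$ and $h:h^{-1}(U)\to U$ is proper. We get a multiplicative homomorphism of compactly supported integral cohomology,
$$H^*_c(U)\longrightarrow H^*_c(h^{-1}(U))\longrightarrow H^*_c(\Delta).$$
In degree two it is multiplication by the mapping degree of $h$ over $U$, which does not change when $U$ is shrunk. Over a small neighborhood of $y$ the map $h$ is proper, holomorphic and takes the value $y$. Hence the degree is positive. In particular $U\subset h(\overline\Delta)$.

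Let $C$ be the component through $y$. Suppose that $C$ is not compact. Since $y\notin Q_1$, the point $\nu^{-1}(y)$ lies in a component $V$ of $C^\nu\setminus\nu^{-1}(Q)$ which is not relatively compact. Then $U=\nu(V)\cap Y_{\rm reg}$ is connected and not relatively compact, which contradicts $U\subset h(\overline\Delta)$.

So $C$ is compact, and therefore disjoint from $Q$. Take $U=C\cap Y_{\rm reg}$. If $C$ had positive genus, the generator of $H^2_c(U)$ would be a cup product of two classes in $H^1_c(U)$. Since $H^1_c(\Delta)=0$, the degree would vanish. Hence $C$ is rational.
\end{proof}

\step{2} We construct a retraction onto $\tilde A$ which is holomorphic over most of $\tilde A$.

Choose a finite set $Z\subset A$ which contains the singular points and meets every irreducible component. For $z\in Z$ let $D_z$ be a union of small closed disks centered at $z$, one in each branch of $A$. We take these disks to meet only at $z$, and the sets $D_z$ to be pairwise disjoint. Put $O=A\setminus\bigcup_z D_z$.

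The curve $A\setminus Z$ is a Stein submanifold of $X\setminus Z$. So there is a holomorphic retraction $\sigma$ of a neighborhood of $A\setminus Z$ in $X\setminus Z$ onto $A\setminus Z$. Let $P$ be a compact neighborhood of $\overline O$ in $X$, contained in the domain of $\sigma$. The map equal to $\sigma$ on $P$ and to the identity on $A$ extends to a continuous retraction $r:W\to A$ of an open set $W\supset A\cup P$. The set $r^{-1}(\overline O)\setminus{\rm int}\,P$ is closed in $W$ and disjoint from $A$. After removing it from $W$, the map $r$ is holomorphic on $r^{-1}(O)$.

Fix a complete Riemannian metric on $X$ and lift it to $\tilde X$. Shrinking the neighborhood $W$ of $A$, we may assume that each $x\in W$ is joined to $r(x)$ by a unique minimizing geodesic, which has length less than $1$ and depends continuously on $x$. Lifting these geodesics gives a retraction $\tilde r:p^{-1}(W)\to\tilde A$. It moves points by less than $1$, and it is holomorphic over $p^{-1}(O)$.

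Put $\Gamma=\tilde A\setminus p^{-1}(O)$ and $E=\tilde A_0\cup\Gamma$. The set $\Gamma$ is a locally finite disjoint union of copies of the contractible compact sets $D_z$. Each copy meets $\tilde A_0$ in a connected or empty set. So a connected component of $E$ is either a single copy, or a connected component of $\tilde A_0$ together with the copies that meet it. By iii), the connected components of $E$ are therefore compact, and they form a locally finite family.

\step{3} We bound the disks.

The Remmert reduction gives a proper holomorphic map $\theta:X\to\C^q$ with $\theta(A)$ finite and $\theta^{-1}(\theta(A))=A$. The function $\varphi=\prod_{y\in\theta(A)}|\theta-y|^2$ is a plurisubharmonic exhaustion with zero set $A$. Choose $c>0$ with $U=\{\varphi<c\}\subset W$.

Let $K\subset\tilde X$ be compact, and let $g$ be a holomorphic disk, continuous on $\overline\Delta$, with $g(S^1)\subset K$. The compact sets introduced below will not depend on $g$. As in \cite{CJ1}, Theorem \ref{colt} and the maximum principle give a compact set $K_1\supset K$ which contains $g(\overline\Delta)\setminus p^{-1}(U)$. Let $Q$ be the compact set of points of $\tilde A$ at distance at most $2$ from $K_1$, and let $Q_1$ be given by Lemma \ref{deg} for $Y=\tilde A$. Let $Q_2$ be the union of $Q_1$ with the connected components of $E$ that meet it. By Step 2, $Q_2$ is compact and $E\setminus Q_2$ is closed.

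Suppose that $g(\zeta_0)\notin K_1$. Let $\Omega$ be the component of $\{\zeta\in\Delta:\varphi(p(g(\zeta)))<c\}$ which contains $\zeta_0$. It is simply connected by the maximum principle, and $g(\partial\Omega)\subset K_1$. Let $\chi:\Delta\to\Omega$ be a biholomorphism with $\chi(0)=\zeta_0$. For $s<1$ close to $1$, the map
$$h(\zeta)=\tilde r\big(g(\chi(s\zeta))\big),\qquad\zeta\in\overline\Delta,$$
sends $S^1$ into $Q$ and is holomorphic over $p^{-1}(O)$. Lemma \ref{deg} gives
$$h(\overline\Delta)\subset Q_1\cup E=Q_2\cup(E\setminus Q_2).$$
The two sets on the right are closed and disjoint, while $h(\overline\Delta)$ is connected and meets $Q_2$. Hence $h(0)\in Q_2$, and $g(\zeta_0)$ is at distance less than $1$ from $Q_2$. Thus $g(\overline\Delta)$ lies in the union of $K_1$ with the closed $1$-neighborhood of $Q_2$, which is compact. \qed

\subsection*{Proof of Theorem \ref{higher}}

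\step{1} We show that failure of the discrete disk property passes from a dense set of parameters to a residual one.

\begin{lem}\label{baire}
Let $\pi:{\cal X}\to B$ be a holomorphic submersion onto a domain $B\subset\C^l$, with fibers $X_t$. Let ${\cal A}\subset{\cal X}$ be a closed set such that each $A_t={\cal A}\cap X_t$ is compact. Let $p:\tilde{\cal X}\to{\cal X}$ be a covering and let $s:B\to\tilde{\cal X}$ be continuous with $p(s(t))\in A_t$. Assume that, for a dense set of $t$, the set $p^{-1}(A_t)$ contains an infinite Nori string of rational curves through $s(t)$.

Then there is a dense $G_\delta$ set $B'\subset B$ with the following property. If $t\in B'$ and $X$ is any connected open neighborhood of $A_t$ in $X_t$, then the universal covering of $X$ does not satisfy the discrete disk property.
\end{lem}

\begin{proof}
Fix a complete Riemannian metric on $\cal X$, lift it to $\tilde{\cal X}$, and write $d$ for both distances. Let $B_k$ be the set of all $t$ for which there is a holomorphic map $g:\overline\Delta_2\to p^{-1}(X_t)$ with
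$$\max_{\Sigma_2}d(g,s(t))<\frac1k,\qquad d(g(0),s(t))>k,\qquad\max_{\overline\Delta_2}d(p\circ g,{\cal A})<\frac1k.$$
This set is open by Lemma \ref{spray} b). It contains every $t$ for which there is a string. To see this, apply Theorem \ref{obstr} to the open set $\{x\in p^{-1}(X_t):d(p(x),{\cal A})<1/k\}$, and note that the string is unbounded by completeness. Hence $B'=\bigcap_k B_k$ is a dense $G_\delta$ set.

Let $t\in B'$ and let $g_k$ be corresponding disks. Choose an open set $X'\subset X_t$ with $A_t\subset X'\Subset X$. Its boundary is compact and disjoint from $\cal A$. For large $k$ the connected set $p(g_k(\overline\Delta_2))$ meets $X'$ and misses $\partial X'$, so it lies in $X'$. We obtain an escaping sequence in the component of $p^{-1}(X)$ through $s(t)$, and it lifts to the universal covering of $X$.
\end{proof}

The dense sets of parameters will come from the following remark.

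\medskip\noindent
$(*)$ Let $T=\C^m/\Lambda$, where $\Lambda\subset\Q(i)^m$ is a lattice, and let $0\neq a\in\Q(i)^m$. The line $\C a$ meets $\Lambda$ in a group of rank two, so it projects onto an elliptic curve in $T$. The image of this curve in $T/\pm1$ is a rational curve through the classes of $0$ and $a$.

\step{2} We prove a). The exceptional set will be a Kummer manifold with a copy of $\p^1$ attached at two points.

Put $m=n-1\geq2$ and $T=\C^m/\Z[i]^m$. Blow up the points of order at most two in $T$, and let $S$ be the quotient by $\pm1$. It is a projective manifold, and it is simply connected \cite{Sp}. The form $(dx_1\wedge\dots\wedge dx_m)^{\otimes2}$ descends to a holomorphic section of $K_S^{\otimes2}$. Indeed, in the local coordinates $y_1=x_1^2$, $y_j=x_j/x_1$ it equals $\frac14y_1^{m-2}(dy_1\wedge\dots\wedge dy_m)^{\otimes2}$. So $S$ is not uniruled, and its rational curves lie in a countable union of proper subvarieties \cite[IV.1]{Ko}.

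Choose $\delta<\frac12$ and two balls of radius $3\delta$ in $\C^m$ which map biholomorphically onto disjoint open subsets of $S$. We use them as charts, with coordinate $x$. Let $B$ be the product of the concentric balls of radius $\delta$, and write $t=(a,b)\in B$.

Let $H$ be a very ample line bundle on $S$. Trivialize $H^{-5}$ over the two charts, with fiber coordinate $z$. Choose a Hermitian norm which equals $|z|$ over the concentric balls of radius $2\delta$, and let $Y_1\subset H^{-5}$ be the set of vectors of norm less than $\delta$.

The bundle ${\cal O}(-5)^{\oplus m}$ over $\p^1$ has charts $(z,\xi)$ and $(z',\xi')=(1/z,z^5\xi)$. Choose a Hermitian norm which equals $|\xi|$ for $|z|\leq\frac12$ and $|\xi'|$ for $|z'|\leq\frac12$. Let $Y_2$ be the set of vectors of norm less than $\delta$.

We glue $B\times Y_1$ to $B\times Y_2$ over $B$ by
\begin{align*}
(z,\xi)&=(z,x-a)\quad\text{on }\{|x-a|<\delta,\ |z|<\delta\},\\
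(z',\xi')&=(z,x-b)\quad\text{on }\{|x-b|<\delta,\ |z|<\delta\}.
\end{align*}
This is the usual plumbing. The graph of the identification is closed, so we get a complex manifold $\cal X$ and a submersion ${\cal X}\to B$ with fibers of dimension $n$. Let $\cal A$ be the union of the two zero sections. Then $A_t=S\cup\ell$, where $\ell\cong\p^1$ meets $S$ exactly at $a$ and $b$.

Now take copies of $B\times Y_1$ and $B\times Y_2$ indexed by $j\in\Z$. Glue the $j$-th copy of $B\times Y_2$ to the $j$-th copy of $B\times Y_1$ at $b$, and to the $(j+1)$-th copy at $a$. This gives a covering $\tilde{\cal X}\to\cal X$. Let $s(t)$ be the point $z=1$ on the $0$-th copy of $\ell$.

If $a,b\in\Q(i)^m$, then by $(*)$ both points lie on rational curves of $S$ which meet the divisor $\p^{m-1}$ over $0$. Adding a line in this divisor, we get a connected finite union $C\subset S$ of rational curves containing $a$ and $b$. The preimage of $C\cup\ell$ is an infinite Nori string through $s(t)$. So Lemma \ref{baire} applies. By Baire's theorem we can fix $t=(a,b)\in B'$ such that neither $a$ nor $b$ lies on a rational curve of $S$.

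Next we check that $A_t$ has a 1-convex neighborhood with exceptional set $A_t$. Take bases of $H^0(S,H)$ and of its two subspaces of sections vanishing at $a$ and at $b$. In a local trivialization, let $q$, $q_a$, $q_b$ be the corresponding sums of squared moduli. The formulas
$$\rho_1=|z|^2\,q\,q_a^2\,q_b^2,\qquad\rho_2=|\xi|^2(|z|^4+|z|^6)=|\xi'|^2(|z'|^4+|z'|^6)$$
define smooth plurisubharmonic functions on $Y_1$ and $Y_2$. Their zero sets are $A_t\cap Y_1$ and $A_t\cap Y_2$.

Both are strongly plurisubharmonic where they are positive. For $\rho_1$, the Levi form of $\log\rho_1$ is semipositive and vanishes only in the fiber direction, on which $\partial\log\rho_1\neq0$. For $\rho_2$, the map $(z,\xi)\mapsto(z^2\xi,z^3\xi)$ is an immersion where $z\xi\neq0$.

Put $\rho=\max(\rho_1,\rho_2)$ on $Y_1\cap Y_2$, and $\rho=\rho_i$ on the rest of $Y_i$. On the overlap at $a$ we have
$$\rho_1\asymp|z|^2|\xi|^4,\qquad\rho_2\asymp|z|^4|\xi|^2.$$
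The boundary of this overlap meets $A_t$ in the sets $\{z=0,|\xi|=\delta\}\subset Y_1$ and $\{|z|=\delta,\xi=0\}\subset Y_2$. Near the first one $\rho=\rho_1$, and near the second one $\rho=\rho_2$. The same holds at $b$. Hence, on a neighborhood of $A_t$, the function $\rho$ is continuous and plurisubharmonic, vanishes exactly on $A_t$, and is strongly plurisubharmonic outside $A_t$.

For small $\e$, the component $X$ of $\{\rho<\e\}$ containing $A_t$ is relatively compact in this neighborhood. The exhaustion $1/(\e-\rho)$ shows that $X$ is 1-convex with exceptional set $A_t$. By Lemma \ref{baire}, its universal covering does not satisfy the discrete disk property.

Finally, a rational curve in $X$ is either $\ell$ or a curve in $S$ disjoint from $\ell$. So a connected curve with rational components in the universal covering lies over $\ell$ or over $S$. Both are compact and simply connected, so the connected components of their preimages are compact. Thus there is no infinite Nori string of rational curves, and a) is proved.

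\step{3} We prove b). The exceptional set will be a singular Kummer threefold with two points identified.

For $\tau$ in the Siegel upper half-space $\mathfrak H$ of degree three, put
$$T_\tau=\C^3/(\Z^3+\tau\Z^3),\qquad K_\tau=T_\tau/\pm1.$$
By a theorem of Pirola \cite{Pi}, $K_\tau$ contains no rational curve if $\tau$ lies outside a countable union of proper analytic subsets of $\mathfrak H$. Let $B\subset\mathfrak H\times\C^3\times\C^3$ be a small ball of parameters $t=(\tau,a,b)$ on which the classes $[a],[b]\in K_\tau$ are distinct. Let ${\cal K}\to B$ be the family of the varieties $K_\tau$.

We first identify $[a]$ with $[b]$ inside a projective space. The theta functions of order three define a map $\vartheta_\tau:\C^3\to\C^{27}\setminus\{0\}$, holomorphic also in $\tau$, which induces an embedding $T_\tau\to\p^{26}$. By unique factorization, the symmetric product $\vartheta_\tau(z)\cdot\vartheta_\tau(-z)$ induces an injective map $K_\tau\to\p({\rm Sym}^2\C^{27})$. Composing with the cubic Veronese map, we get vectors $e_\tau(z)$ in a fixed vector space such that any four distinct points of $K_\tau$ have linearly independent vectors.

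It follows that the linear projection from $e_\tau(a)+e_\tau(b)$ is defined on all of $K_\tau$, identifies $[a]$ with $[b]$, and identifies no other pair of points. After shrinking $B$, these projections have a common target $\p^l$ and give a proper holomorphic map ${\cal K}\to B\times\p^l$. Its image $\cal A$ is analytic, and it is homeomorphic to $\cal K$ with the sections $[a]$ and $[b]$ identified. The map $K_\tau\to A_t$ is finite, and bijective outside one point of $A_t$. Hence $A_t$ contains a rational curve only if $K_\tau$ does.

Shrink $B$ again. By the relative Theorem A of Grauert and Remmert \cite{GR}, $\cal A$ is the common zero set of homogeneous polynomials $P_1(t,x),\dots,P_k(t,x)$ in $x=(x_0,\dots,x_l)$, of the same degree $d$, with coefficients holomorphic on $B$. In the total space of ${\cal O}(-1)^{\oplus k(l+1)}$ over $B\times\p^l$, with fiber components $v_{ij}$, consider
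$${\cal X}'=\Big\{(t,x,v):\ \sum_{j=0}^l x_j^{d+1}v_{ij}=P_i(t,x),\quad i=1,\dots,k\Big\}.$$
The left-hand sides define a surjective bundle map onto ${\cal O}(d)^{\oplus k}$. So ${\cal X}'$ is an affine bundle over $B\times\p^l$, and ${\cal X}'\to B$ is a submersion. Moreover ${\cal X}'\cap\{v=0\}=\cal A$.

With the Fubini--Study norm, $\|v\|^2$ is a plurisubharmonic exhaustion of each fiber $X'_t$, and it is strongly plurisubharmonic outside $A_t$. Its sublevel sets give a fundamental system of connected 1-convex neighborhoods of $A_t$ with exceptional set $A_t$.

Take copies of $\cal K$ indexed by $j\in\Z$, and identify $[b]$ in the $j$-th copy with $[a]$ in the $(j+1)$-th copy. This is a covering of $\cal A$. Let ${\cal X}\subset{\cal X}'$ be a connected open neighborhood which retracts onto $\cal A$, and let $\tilde{\cal X}\to\cal X$ be the pull-back of this covering. Let $s(t)$ be the point $[a]$ in the $0$-th copy.

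The parameters $(\tau,a,b)$ with all entries in $\Q(i)$ and with $a,b\neq0$ are dense in $B$. For them, $(*)$ gives two rational curves in $K_\tau$ which join $[0]$ to $[a]$ and to $[b]$. Their copies form an infinite Nori string through $s(t)$. So Lemma \ref{baire} applies.

By Pirola's theorem and Baire's theorem there is $t\in B'$ such that $K_\tau$, and hence $A_t$, contains no rational curve. Let $X\subset X_t$ be a 1-convex neighborhood of $A_t$ as above. Every compact curve of $X$ lies in $A_t$, so $X$ contains no rational curve. By Lemma \ref{baire}, its universal covering does not satisfy the discrete disk property. \qed

\medskip\noindent
{\bf Remark.} The manifold in Theorem \ref{higher} b) has large dimension, and we do not know whether such an example exists in dimension three. We also do not know whether the converse of Theorem \ref{obstr} holds for coverings of projective surfaces.

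\end{document}
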